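\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\hS}{\hat{\Sigma}}

\title[Cubic threefolds and polarized Hilbert squares]{Singular cubic threefolds and polarized Hilbert squares of $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Li Bassi: for $i=1,\dots,4$, the locus of cubic threefolds with a singularity of type $A_i$ is birational to a moduli space of fourfolds of $K3^{[2]}$-type with a non-symplectic automorphism of order three. We polarize the Hilbert square of the associated $K3$ surface in such a way that it determines the cubic, and then compare dimensions. The argument treats the four cases together and does not use the period map of cubic threefolds or of cubic fourfolds.
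\end{abstract}
\maketitle

\section{Introduction}

Cubic hypersurfaces have been a source of irreducible holomorphic symplectic manifolds since the work of Beauville and Donagi \cite{BD}. Starting from the ball quotient of Allcock--Carlson--Toledo \cite{ACT}, Boissi\`ere--Camere--Sarti \cite{BCS} identified the moduli space of smooth cubic threefolds with a moduli space of fourfolds of $K3^{[2]}$-type carrying a non-symplectic automorphism of order three.

Let $\Delta_3^{A_i}$ be the closure, in the GIT moduli space of cubic threefolds, of the set of cubics with a singular point of type $A_i$. The following theorem is due to Li Bassi \cite[Theorem 1.1]{LB}; the case $i=1$ goes back to \cite{BCS}. The corresponding Fano varieties of lines are studied in \cite{BHS, BCL}.

\begin{thm}\label{thm:main}
For $i=1,\dots,4$, the locus $\Delta_3^{A_i}$ is birational to a moduli space $\cN_i$, of dimension $10-i$, of fourfolds of $K3^{[2]}$-type with a non-symplectic automorphism of order three. The invariant lattice is isometric to $T_i$ and the Picard lattice of a very general member is isometric to $R_i$, where:
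\begin{center}
\begin{tabular}{|c|c|c|}
\hline
$i$ & $T_i$ & $R_i$\\ \hline
$1$ & $U(3)\oplus\langle-2\rangle$ & $T_1$\\ \hline
$2$ & $U(3)\oplus\langle-2\rangle$ & $U\oplus A_2(-2)\oplus\langle-2\rangle$\\ \hline
$3$ & $U\oplus A_2(-1)^{\oplus2}\oplus\langle-2\rangle$ & $T_3$\\ \hline
$4$ & $U\oplus E_6(-1)\oplus\langle-2\rangle$ & $T_4$\\ \hline
\end{tabular}
\end{center}
\end{thm}

In the table of \cite[Theorem 1.1]{LB} the entries $T_2$ and $R_2$ are interchanged. This is a misprint, since the invariant lattice lies in the Picard lattice; compare \cite[Section 9]{LB}.

The proof in \cite{LB} rests on the extension of the period map of \cite{ACT} to singular cubics. It proceeds case by case, using the Picard lattices computed by Stegmann \cite{Steg}, the classification of Artebani--Sarti \cite{AS}, gluing of isometries and Springer theory. For $i=2$ it also develops a theory of K\"ahler cone sections, to deal with non-separated points.

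The aim of this article is to prove Theorem~\ref{thm:main} without these tools. We use the same $K3$ surface $\hS$, the minimal resolution of the surface $\{q=0,\ z^3=f\}\subset\PP^4$ attached to the cubic $\{x_0q+f=0\}$. The change is that we fix an invariant \emph{ample class} on $\hS^{[2]}$, rather than a chamber of the positive cone. Polarized moduli spaces are separated, so the case $i=2$ needs no special theory. Moreover, the ample class can be chosen so that it determines both the Hilbert--Chow divisor and the hyperplane class of $\hS$. The polarized fourfold with its automorphism then determines the cubic, and a dimension count ends the proof.

Several ingredients are well known. The correspondence between singular cubics and $(2,3)$-curves is classical, see \cite[Section 1.2]{CMJL}. For $i=1,2$ the surface $\hS$ is the one used by Kond\=o \cite{Kondo} for curves of genus four. Combining the Torelli theorem with a dimension count is a standard method, applied systematically to $K3$ surfaces with an automorphism of order three by Ma--Ohashi--Taki \cite{MOT}. Our moduli spaces are polarized versions of those of \cite{DK, BCSball}.

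In Section~\ref{sec:ihs} we construct the moduli spaces. In Sections~\ref{sec:cubics} and~\ref{sec:lattices} we describe $\hS$ and its lattices, and in Section~\ref{sec:proof} we prove Theorem~\ref{thm:main}. The particular spaces used in \cite{LB} also record an identification of the invariant lattice with $T_i$. For $i=2,4$ this makes no difference. For $i=1,3$ it gives a double cover of $\cN_i$, a point which seems to be overlooked in \cite{LB}. In Appendix~\ref{app}, which is not needed for Theorem~\ref{thm:main}, we show that these covers are nevertheless birational to $\Delta_3^{A_i}$. Thus the theorem holds with either convention.

\section{Irreducible holomorphic symplectic manifolds}\label{sec:ihs}

In this section we state the general theorems that we use and deduce from them a description of our moduli spaces. We work over $\CC$ and fix a primitive third root of unity $\zeta$. Root lattices are positive definite. We write $L=U^{\oplus3}\oplus E_8(-1)^{\oplus2}\oplus\langle-2\rangle$ for the Beauville--Bogomolov--Fujiki lattice of a fourfold of $K3^{[2]}$-type.

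\begin{thm}[Torelli theorem]\label{thm:torelli}
Let $X$ and $X'$ be two projective $K3$ surfaces, or two projective fourfolds of $K3^{[2]}$-type. A Hodge isometry $H^2(X',\ZZ)\to H^2(X,\ZZ)$ which sends some ample class to an ample class is induced by a unique isomorphism $X\to X'$.
\end{thm}

For surfaces see \cite[Chapter 7, Theorem 5.3]{Huy}. For fourfolds this is due to Verbitsky and Markman \cite[Theorem 1.3]{Mar}, since for this deformation type every orientation preserving isometry is a parallel transport operator \cite[Section 9]{Mar}. For uniqueness see \cite[Lemma 1.2]{Mon}.

Given a primitive $\kappa\in L$ with $\kappa^2>0$, let $O(L,\kappa)$ be its stabilizer and put
\[
\Omega_\kappa=\{[\omega]\in\PP(\kappa^\perp\otimes\CC)\mid \omega^2=0,\ \omega\cdot\bar\omega>0\}.
\]

\begin{thm}[Verbitsky; see {\cite[Theorem 3.2]{DM}}]\label{thm:open}
The period map embeds the moduli space of polarized fourfolds $(X,H)$ of $K3^{[2]}$-type with $(H^2(X,\ZZ),H)\simeq(L,\kappa)$ as a Zariski open subset of $\Omega_\kappa/O(L,\kappa)$.
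\end{thm}

\begin{thm}[{\cite{BB}, \cite[Theorem 3.10]{Borel}}]\label{thm:borel}
The quotient of a bounded symmetric domain by an arithmetic group is a quasi-projective variety. If the group is torsion-free, every holomorphic map from a smooth quasi-projective variety to the quotient is algebraic.
\end{thm}

As usual, one passes to torsion-free subgroups of finite index to deduce that period maps of algebraic families are algebraic. The same holds for maps between arithmetic quotients induced by equivariant inclusions of domains.

\subsection{Moduli spaces and period maps}
Fix the following data:
\begin{itemize}
\item an isometry $\rho\in O(L)$ of order three, with invariant lattice $T$;
\item a primitive $\rho$-stable sublattice $R\subset L$ of signature $(1,r-1)$ containing $T$;
\item a primitive class $\kappa\in T$ with $\kappa^2>0$.
\end{itemize}

\begin{dfn}\label{def:moduli}
Let $\cN(\rho,R,\kappa)$ be the set of isomorphism classes of quadruples $(X,\sigma,M,H)$ of the following kind. Here $X$ is a fourfold of $K3^{[2]}$-type, $\sigma$ is an automorphism acting by $\zeta$ on $H^{2,0}(X)$, $M\subset\Pic(X)$ is a sublattice and $H$ is an ample class. We require that some isometry $\eta\colon H^2(X,\ZZ)\to L$, called a \emph{marking}, carries $(\sigma^*,M,H)$ to $(\rho,R,\kappa)$.
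\end{dfn}

By Theorem~\ref{thm:torelli}, $\sigma$ has order three. When $R=T$, the lattice $M$ is just the invariant lattice of $\sigma$.

The lattice $S=R^\perp$ has signature $(2,21-r)$ and contains no non-zero $\rho$-invariant vector. So $S\otimes\CC=S_\zeta\oplus\overline{S_\zeta}$, where the $\zeta$-eigenspace $S_\zeta$ is totally isotropic, and
\[
\BB=\{[\omega]\in\PP(S_\zeta)\mid\omega\cdot\bar\omega>0\}\subset\Omega_\kappa
\]
is a complex ball of dimension $(21-r)/2$. Put
\[
\Gamma=\{g\in O(L)\mid g\rho=\rho g,\ g(R)=R,\ g(\kappa)=\kappa\}.
\]
An isometry of $S$ which commutes with $\rho$ and acts trivially on $S^*/S$ extends, by the identity on $R$, to an element of $\Gamma$. Hence $\Gamma$ acts on $\BB$ as an arithmetic group. Two markings of a quadruple differ by an element of $\Gamma$, so the period $\eta(H^{2,0}(X))$ is well defined in $\BB/\Gamma$.

\begin{prop}\label{prop:moduli}
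The period map identifies $\cN(\rho,R,\kappa)$ with a Zariski open subset of $\BB/\Gamma$. If this set is non-empty, it is thus an irreducible quasi-projective variety of dimension $(21-r)/2$, and its very general member has Picard lattice isometric to $R$.
\end{prop}

\begin{proof}
Two quadruples with the same image have markings $\eta,\eta'$ with the same period in $\BB$. By Theorem~\ref{thm:torelli}, $\eta^{-1}\eta'$ is induced by an isomorphism. This isomorphism respects the sublattices and the polarizations, and by uniqueness it intertwines the automorphisms. So the period map is injective.

The natural map $\BB/\Gamma\to\Omega_\kappa/O(L,\kappa)$ is algebraic. We claim that the image of the period map is the preimage of the open set of Theorem~\ref{thm:open}. One inclusion is clear. For the other, suppose that $[\omega]\in\BB$ equals $\eta(H^{2,0}(X))$ for a polarized fourfold $(X,H)$ and an isometry $\eta$ with $\eta(H)=\kappa$. Then $\eta^{-1}\rho\eta$ is a Hodge isometry fixing $H$, so it comes from an automorphism $\sigma$. The quadruple $(X,\sigma,\eta^{-1}(R),H)$ has period $[\omega]$.

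Finally, a vector of $L$ orthogonal to all of $S_\zeta$ is orthogonal to $S$, so it lies in $R$. Hence $\omega^\perp\cap L=R$ for $[\omega]$ outside a countable union of hyperplanes.
\end{proof}

\section{Cubic threefolds}\label{sec:cubics}

In this section we parametrize $\Delta_3^{A_i}$ and attach a $K3$ surface to its general point.

Use coordinates $(x_0:x_1:x_2:x_3:y)$ on $\PP^4$ and write $x=(x_1,x_2,x_3)$. A cubic singular at $p=(1:0:0:0:0)$ has the form
\[
C_f=\{x_0q+f=0\},
\]
where $q$ and $f$ are forms of degree $2$ and $3$ in $(x,y)$. In $\PP^3$ we put $Q=\{q=0\}$ and $B_f=\{q=f=0\}$. The point $p$ is of type $A_1$ exactly when $q$ has rank $4$; for $i=1$ we fix such a $q$.

For $i\geq2$ the rank is $3$, and we fix $q=x_1x_3-x_2^2$. Then $Q$ is a cone with vertex $o=(0:0:0:1)$. Write
\[
f=cy^3+f_1(x)y^2+f_2(x)y+f_3(x),\qquad f_1(x)=-2q(x,v),
\]
where $q(\cdot,\cdot)$ is the bilinear form with $q(x,x)=q(x)$, and $v\in\CC^3$. In the chart $x_0=1$ the equation of $C_f$ is
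\[
q(x-vy^2)+cy^3-q(v)y^4+f_2(x)y+f_3(x).
\]
For small fixed $y$, this function of $x$ has a non-degenerate critical point $x=vy^2+O(y^3)$, with critical value $cy^3-q(v)y^4+f_2(v)y^5+O(y^6)$. By the splitting lemma, the type of $p$ is given by
\begin{equation}\label{eq:types}
A_2:\ c\neq0;\qquad A_3:\ c=0,\ q(v)\neq0;\qquad A_4:\ c=q(v)=0,\ f_2(v)\neq0.
\end{equation}
So the forms $f$ for which $p$ is of type $A_i$ make up an irreducible variety $V_i$, of dimension $20,20,19,18$ for $i=1,2,3,4$.

For general $f\in V_i$, the curve $B_f$ is smooth at all smooth points of $Q$. This follows from Bertini's theorem: for $i\geq2$ the term $f_3$ is arbitrary, and $o$ is the only common zero of the cubic forms in $x$. We replace $V_i$ by the dense open subset where this smoothness holds.

\begin{lemma}\label{lem:cubics}
There is a dominant morphism $\pi\colon V_i\to\Delta_3^{A_i}$, $f\mapsto[C_f]$. We have $\pi(f)=\pi(f')$ if and only if $B_f$ and $B_{f'}$ are projectively equivalent. Moreover $\dim\Delta_3^{A_i}\geq10-i$.
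\end{lemma}

\begin{proof}
A singular point of $C_f$ other than $p$ projects to a point of $B_f$ where $x_0\,dq+df=0$. This can only be the vertex $o$. But then $c=0$ and $f_1=0$, contrary to \eqref{eq:types}. So $p$ is the only singular point. Cubic threefolds with only singularities of types $A_1,\dots,A_4$ are stable \cite[Theorem 1.1]{All}. Hence $\pi$ is a dominant morphism whose fibres are the projective equivalence classes of cubics.

An equivalence between $C_f$ and $C_{f'}$ fixes $p$. It is thus composed of a linear substitution in $(x,y)$ and a substitution $x_0\mapsto\lambda x_0+l(x,y)$. The latter, together with rescaling the equation, replaces $(q,f)$ by an arbitrary pair of generators of degrees $2$ and $3$ of the ideal of $B_f$. This proves the second assertion.

It follows that the fibres of $\pi$ have dimension at most $\dim\Aut(Q)+5$. This number is $11$ for the smooth quadric and $12$ for the cone, which gives the bound.
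\end{proof}

Consider now the triple cover of $Q$ and its covering automorphism:
\[
\Sigma_f=\{q=0,\ z^3=f\}\subset\PP^4,\qquad \tau\colon z\mapsto\zeta z.
\]
Let $\hS_f$ be the minimal resolution of $\Sigma_f$. We write $\tau$ also for the lifted automorphism, and $h$ for the pull-back of the hyperplane class.

\begin{lemma}\label{lem:k3}
The surface $\Sigma_f$ is smooth for $i=1$, and has singularities $3A_1$, $A_5$, $E_7$ for $i=2,3,4$ respectively. Its resolution $\hS_f$ is a $K3$ surface, and $\tau$ acts by $\zeta$ on $H^{2,0}(\hS_f)$. Moreover $\pi(f)=\pi(f')$ if and only if $(\hS_f,\tau,h)\simeq(\hS_{f'},\tau,h)$.
\end{lemma}

\begin{proof}
Singular points can only lie over $o$, so let $i\geq2$ and put $y=1$. For $i=2$ the cover is \'etale over $o$. This gives three nodes, permuted cyclically by $\tau$.

For $i=3$, a linear change of $x$ preserving $Q$ gives $f_1=x_2$. Solve $z^3=f$ for $x_2$ and substitute in $q$. We get $x_1x_3-z^6$ plus terms of higher weight, where $x_1,x_3,z$ have weights $3,3,1$.

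For $i=4$ we may likewise take $f_1=x_1$. Then the coefficient $\mu=f_2(v)$ of $x_3^2$ in $f_2$ is non-zero. Eliminating $x_1$, we get $x_3z^3-\mu x_3^3-x_2^2$ plus terms of higher weight, where $x_2,x_3,z$ have weights $9,6,4$. These two leading parts define singularities $A_5$ and $E_7$, and terms of higher weight do not change the type \cite[Lemma 1]{BW}.

Thus $\Sigma_f$ is a $(2,3)$-complete intersection with rational double points, and $\hS_f$ is a $K3$ surface. Its $2$-form is the residue of $\Omega/(q\cdot(z^3-f))$, where $\Omega$ is the standard generator of $H^0(K_{\PP^4}(5))$, and $\tau^*\Omega=\zeta\Omega$.

A projective equivalence $B_f\simeq B_{f'}$ lifts to the triple covers after rescaling $z$. Conversely, the complete linear system $|h|$ recovers $\Sigma_f\subset\PP^4$ and the action of $\tau$ on $\PP^4$. The curve $B_f$ is the section of $\Sigma_f$ by the unique hyperplane of fixed points. We conclude by Lemma~\ref{lem:cubics}.
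\end{proof}

\section{Picard and invariant lattices}\label{sec:lattices}

In this section we compute the lattices of $\hS=\hS_f$. The intersection numbers found below agree with those of \cite{Steg}.

The form $f$ has three distinct zeros on a general line of $Q$. Indeed, such a line is transversal to $B_f$ away from $o$, and $o$ is at most a simple zero because $(c,f_1)\neq0$. The preimage of the line in $\Sigma_f$ is therefore a smooth plane cubic. Its strict transform $F\subset\hS$ is $\tau$-stable, with $F\cdot h=3$, and $F^2=0$ by adjunction.

For $i=1$, let $P\subset\Pic(\hS)$ be spanned by the classes $F,F'$ coming from the two rulings. For $i\geq2$, let $P$ be spanned by $F$ and the exceptional curves $e_1,\dots,e_{2i-1}$. In all cases $P$ is $\tau$-stable of rank $2i$.

\begin{prop}\label{prop:lattices}
The lattice $P$ is primitive in $H^2(\hS,\ZZ)$ and contains $H^2(\hS,\ZZ)^\tau$. Moreover
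\[
P\oplus\langle-2\rangle\simeq R_i,\qquad H^2(\hS,\ZZ)^\tau\oplus\langle-2\rangle\simeq T_i.
\]
\end{prop}

\begin{proof}
\emph{The intersection form.} For $i=1$ we have $F\cdot F'=3$, so $P\simeq U(3)$. Let $i\geq2$. A plane tangent to $Q$ cuts out a double line, so $h=2F+Z$ with $Z$ a combination of the $e_j$. Put $d_j=F\cdot e_j\geq0$ and let $A=(-e_j\cdot e_k)$ be the Cartan matrix. From $Z\cdot e_j=-2d_j$ and $Z^2=(h-2F)^2=-6$ we obtain
\[
d^{\,t}A^{-1}d=\tfrac32 .
\]
For $3A_1$ this forces $d=(1,1,1)$. For $A_5$ and $E_7$ the matrix $A^{-1}$ has positive entries, and its diagonal is respectively
\[
\left(\tfrac56,\tfrac43,\tfrac32,\tfrac43,\tfrac56\right),\qquad
\left(2,\tfrac72,6,12,\tfrac{15}2,4,\tfrac32\right).
\]
These numbers all exceed $\frac34$, so one $d_j$ equals $1$ and the others vanish. The corresponding vertex is the middle one of $A_5$, respectively the end of the long arm of $E_7$.

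In each case $F$ and a curve $e_j$ with $d_j=1$ span a copy of $U$. Therefore $P\simeq U\oplus K$, where
\[
K\simeq (F^\perp\cap P)/\ZZ F\simeq\Bigl\{\sum k_je_j\Bigm|\sum k_jd_j=0\Bigr\}.
\]
This is $A_2(-2)$, $A_2(-1)^{\oplus2}$, $E_6(-1)$ for $i=2,3,4$.

\emph{Primitivity.} For $i=1$, a proper even overlattice of $P$ contains $F/3$ or $F'/3$. But the class of a smooth elliptic curve on a $K3$ surface is primitive \cite[Chapter 2, Section 3]{Huy}. For $i\geq2$ it suffices to see that $K$ has no proper even overlattice. The square of the index would divide $\det K=12,9,3$, which settles $i=4$. For $i=3$, the non-zero classes of $K^*/K$ have square $-\frac23$ or $-\frac43$ modulo $2$. For $i=2$, an overlattice of index two contains some $(e_j-e_k)/2$, which has square $-1$.

\emph{The invariant lattice.} We have $H^2(\hS,\QQ)=H^2(\Sigma_f,\QQ)\oplus\bigoplus_j\QQ e_j$. Since $\Sigma_f/\tau=Q$, the invariant part of the first summand is $H^2(Q,\QQ)$. It is spanned by $F,F'$ for $i=1$, and by $h$ otherwise. As $P$ is primitive, $H^2(\hS,\ZZ)^\tau=P^\tau$.

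The diagrams $A_5$ and $E_7$ have no symmetry of order three, so $P^\tau=P$ for $i\neq2$. For $i=2$ the $e_j$ are permuted cyclically. Then $P^\tau$ has the basis $F$, $F+e_1+e_2+e_3$, and is isometric to $U(3)$.
\end{proof}

\section{Singularities of type $A_1,\dots,A_4$}\label{sec:proof}

In this section we choose the polarization and prove Theorem~\ref{thm:main}.

Let $D\in P$ be the sum of the positive roots of the root system with basis $(e_j)$, and put $D=0$ for $i=1$. Thus $D$ is the unique combination of the $e_j$ with $D\cdot e_j=-2$ for all $j$. In particular it is $\tau$-invariant.

Resolve the generic fibre of the family $(\Sigma_f)$ and shrink $V_i$. We may then assume that $V_i$ is smooth and that the pairs $(\hS_f,\tau)$ form a smooth projective family, in which parallel transport preserves $h$, $D$ and $P$. Indeed, monodromy can only permute the exceptional curves or the two rulings.

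Fix a base point of $V_i$, with surface $\hS$, and identify
\[
L=H^2(\hS^{[2]},\ZZ)=H^2(\hS,\ZZ)\oplus\ZZ\epsilon .
\]
Here $2\epsilon$ is the class of the Hilbert--Chow divisor, $\epsilon^2=-2$, and the sum is an orthogonal sum of Hodge structures \cite{Bea}. The automorphism $\tau^{[2]}$ acts on $L$ by $\rho=\tau^*\oplus\mathrm{id}$. Put $R=P\oplus\ZZ\epsilon$. By Proposition~\ref{prop:lattices}, $R\simeq R_i$ is primitive and contains the invariant lattice $T\simeq T_i$ of $\rho$.

\begin{lemma}\label{lem:ample}
There are positive integers $m,n$ such that $a=mh-D$ is ample on $\hS$, the class $\kappa=na-\epsilon$ is ample on $\hS^{[2]}$, and every isometry of $R$ fixing $\kappa$ fixes $a$, $h$, $D$ and $\epsilon$.
\end{lemma}

\begin{proof}
The class $-D$ is relatively ample for the resolution, and $-\epsilon$ is relatively ample for the Hilbert--Chow morphism. So $a$ is ample for large $m$, and then $\kappa$ is ample for large $n$.

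Since $R$ is hyperbolic, $O(R)$ acts properly discontinuously on $\{w\in R\otimes\mathbb{R}\mid w^2>0\}$. Hence the stabilizer of any point close enough to a given $w$ is contained in the stabilizer of $w$. Apply this first to $a/m=h-D/m$, which tends to $h$. Then, with $m$ fixed, apply it to $\kappa/n=a-\epsilon/n$, which tends to $a$. An isometry fixing $\kappa$ then fixes $a$, hence $h$, and so also $D$ and $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The class $\kappa$ is primitive and $\rho$-invariant. We define
\[
\cN_i=\cN(\rho,R,\kappa).
\]
Shrink $V_i$ around the base point, so that $a=mh-D$ and $na-\epsilon$ are ample on all fibres. Parallel transport provides markings, and we get a map
\[
\Phi\colon V_i\to\cN_i,\qquad f\mapsto\bigl(\hS_f^{[2]},\ \tau^{[2]},\ P\oplus\ZZ\epsilon,\ na-\epsilon\bigr).
\]
It is a period map, hence a morphism by Theorem~\ref{thm:borel}. In particular $\cN_i$ is non-empty. As $R$ has rank $2i+1$, Proposition~\ref{prop:moduli} shows that $\cN_i$ is irreducible of dimension $10-i$, and that its very general member has Picard lattice $R_i$.

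We claim that $\Phi$ and $\pi$ have the same fibres. If $\pi(f)=\pi(f')$, Lemma~\ref{lem:k3} gives an isomorphism $(\hS_f,\tau,h)\simeq(\hS_{f'},\tau,h)$. It respects the set of exceptional curves and the set of rulings, hence $D$ and $P$. So $\Phi(f)=\Phi(f')$.

Conversely, suppose that $\Phi(f)=\Phi(f')$. By Lemma~\ref{lem:ample}, an isomorphism of the two quadruples respects $\epsilon$, $a$ and $h$. On $\epsilon^\perp$ it therefore induces a Hodge isometry $H^2(\hS_{f'},\ZZ)\to H^2(\hS_f,\ZZ)$. This isometry commutes with $\tau^*$, and respects $h$ and the ample class $a$. By Theorem~\ref{thm:torelli} we get $(\hS_f,\tau,h)\simeq(\hS_{f'},\tau,h)$, so $\pi(f)=\pi(f')$ by Lemma~\ref{lem:k3}.

By the claim and Lemma~\ref{lem:cubics},
\[
\dim\Phi(V_i)=\dim\Delta_3^{A_i}\geq10-i=\dim\cN_i,
\]
so $\Phi$ is dominant. The image of $(\pi,\Phi)$ is thus an irreducible constructible subset of $\Delta_3^{A_i}\times\cN_i$ on which both projections are injective and dominant. In characteristic zero, its closure is then birational to both factors.
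\end{proof}

\appendix
\section{Lattice polarized moduli spaces}\label{app}

In this appendix we compare $\cN_i$ with the spaces used in \cite{LB}. Keep the notation of Section~\ref{sec:proof}. Let $\Gamma^0\subset\Gamma$ be the subgroup acting trivially on $T$, and let $\cN_i^0$ be the preimage of $\cN_i$ in $\BB/\Gamma^0$. By the proof of Proposition~\ref{prop:moduli}, $\cN_i^0$ classifies quadruples together with the restriction of a marking to the invariant lattice. The moduli spaces of \cite[Sections 5, 6 and 9]{LB} are dense open subsets of the same quotient $\BB/\Gamma^0$.

\begin{prop}
The map $\cN_i^0\to\cN_i$ is an isomorphism for $i=2,4$ and has degree two for $i=1,3$. In all four cases $\cN_i^0$ is birational to $\Delta_3^{A_i}$.
\end{prop}

We use three known results, where $\sim$ denotes birational equivalence.
\begin{itemize}
\item The moduli space $\mathcal{M}_4$ of curves of genus four is rational \cite{SB}.
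\item The quotient of a reducible representation of $SL_2$ is rational \cite{Kat}.
\item (No-name lemma \cite{BK}.) Let a reductive group $G$ act generically freely on $Y$, and let $\mathcal{E}$ be a $G$-linearized vector bundle of rank $k$. Then $\mathcal{E}/G\sim (Y/G)\times\CC^k$ and $\PP\mathcal{E}/G\sim (Y/G)\times\PP^{k-1}$.
\end{itemize}

\begin{proof}
An element of $\Gamma$ fixes $h$, $D$ and $\epsilon$. For $i=2$ these span $T\otimes\QQ$, so $\Gamma^0=\Gamma$. For $i\geq3$ it permutes the $e_j$: by Riemann--Roch, they are the only classes $e\in P$ with $e\cdot h=0$ and $e^2=e\cdot D=-2$. Since the diagram $E_7$ has no symmetry, $\Gamma^0=\Gamma$ for $i=4$.

For $i=3$ the extra datum is thus an ordering of the two ends of the chain $A_5$. For $i=1$ it is an ordering of $F,F'$, the two isotropic classes in $P$ of degree $3$. By Section~\ref{sec:proof}, $\cN_i^0$ is birational to the space of curves $B_f$ with such an ordering, up to projective equivalence. In both cases we show that $\cN_i^0$ and $\Delta_3^{A_i}$ are rational.

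\emph{The case $i=3$.} The ends of the chain correspond to the two components of the tangent cone of $\Sigma_f$, that is, to the two lines $\{q=f_1=0\}$ of $Q$. Put $x=(s^2,st,t^2)$. The automorphisms of $Q$ are the linear substitutions in $s,t$ combined with $y\mapsto\nu y+b(s,t)$, where $b$ is quadratic. Up to a scalar, they bring a general $f|_Q$ to the form
\[
st\,y^2+(s^4+t^4)\,y+\phi(s,t).
\]
The sextic $\phi$ is unique up to the group $G$ generated by $(s,t)\mapsto(\lambda s,\lambda^{-1}t)$, with $\lambda^8=1$, and by $s\leftrightarrow t$. On sextics $G$ acts as a dihedral group of order $8$, and the ordering is preserved by its cyclic subgroup $G^0$ of order $4$. So our map is birationally $\CC^7/G^0\to\CC^7/G$, of degree two. Both groups act faithfully on the summand $\langle s^4t^2,s^2t^4\rangle$. Unirational surfaces are rational, so both quotients are rational by the no-name lemma.

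\emph{The case $i=1$.} Let $W_k$ be the space of forms of degree $k$ in $s,t$, and let $W_{k,l}=W_k\otimes W_l$, a representation of $SL_2\times SL_2$. Put $G=PGL_2\times PGL_2$. Then $\Delta_3^{A_1}\sim\mathcal{M}_4$ and $\cN_1^0\sim\PP W_{3,3}/G$. The degree is two because a general curve of genus four has no non-trivial automorphism. It remains to prove that $\PP W_{3,3}/G$ is rational. We follow the double bundle method of \cite{BK}, as used for trigonal curves in \cite{SB, Ma}.

The Clebsch--Gordan projections give an equivariant bilinear map
\[
(\alpha,\beta)\colon W_{3,3}\times W_{2,2}\to W_{3,1}\oplus W_{1,1}.
\]
In suitable bases of the second factors, it sends $(u_0,\dots,u_3)\in W_3^{\oplus4}$ and $(g_0,g_1,g_2)\in W_2^{\oplus3}$ to the classes of $\sum_k u_k\otimes g_k$ and $\sum_k u_{k+1}\otimes g_k$ in $(W_3\otimes W_2)/W_5=W_3\oplus W_1$. Identifying $W_2$ with $\mathfrak{sl}_2$, we have
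\[
\alpha(u,g)=\Bigl(\sum_k g_k(u_k),\ \sum_k g_k(u_{k+1})\Bigr).
\]
Take $g^\circ=(s\partial_t,0,t\partial_s)$ and $u^\circ=(2t^3,6st^2,-3s^2t,-4s^3)$. The map $(\alpha,\beta)(\cdot,g^\circ)$ is onto, because $W_5$ meets $W_3\otimes\langle s^2,t^2\rangle$ only in $\langle s^5,t^5\rangle$. Next, write $g_k=a_k\,s\partial_t+b_k(s\partial_s-t\partial_t)+c_k\,t\partial_s$. The equations $\alpha(u^\circ,g)=0$ read
\[
a_2=c_0=0,\quad b_0=c_1=-b_0,\quad b_2=4a_1,\quad a_1=-4b_2,\quad b_1=a_0-c_2=\tfrac14b_1.
\]
So the kernel of $\alpha(u^\circ,\cdot)$ is $\CC g^\circ$.

Over the open subset of $\PP W_{2,2}=\PP^8$ where $(\alpha,\beta)(\cdot,g)$ is onto, the pairs $(u,[g])$ with $\alpha(u,g)=0$ form a vector bundle of rank $8$. Its projection to $W_{3,3}=\CC^{16}$ is injective on the non-empty open set where $\alpha(u,\cdot)$ has rank $8$, so it is birational. Sending $u$ to $([g],[\beta(u,g)])$ then makes $W_{3,3}$ birationally a vector bundle of rank $5$ over $Y=\PP W_{2,2}\times\PP W_{1,1}$. After a twist by $\mathcal{O}_{\PP W_{1,1}}(1)$ the centre of $SL_2\times SL_2$ acts trivially, so the twisted bundle is $G$-linearized.

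Now $G$ has a dense orbit on $\PP W_{1,1}$, whose stabilizer is the diagonal $PGL_2$. Under this subgroup $W_{2,2}=W_0\oplus W_2\oplus W_4$. The action of $PGL_2$ on $W_2\oplus W_4$ is generically free, since a general quartic has finite stabilizer and $W_2$ is faithful. Hence $G$ acts generically freely on $Y$, and
\[
\PP W_{3,3}/G\sim\PP^4\times (Y/G)\sim\PP^4\times\bigl((W_2\oplus W_4)/PGL_2\bigr)
\]
is rational.
\end{proof}

\end{document}
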